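\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\calA}{{\cal A}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Source--Channel Separation Fails for\\ Mismatched Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless source is sent over a discrete memoryless channel $W$ at $\tau$ channel uses per letter. The decoder is designed in advance to minimize a distortion $d_1$. The encoder then picks the channel input that minimizes a different distortion $d_0$. Over a noiseless link of rate $R$, the best performance is the mismatched distortion-rate function $D(R)$. We ask whether the best performance over $W$, denoted $D_W(\tau)$, equals $D(\tau C(W))$, where $C(W)$ is the capacity.

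Let $N(W)$ be the number of vertices of the convex hull of the rows of $W$. It is proved that $D(\tau\log N(W))\le D_W(\tau)\le D(\tau C(W))$, and that neither rate can be improved for any $W$ and $\tau$. Separation therefore holds for all sources if and only if these vertices have disjoint supports. In particular, a binary symmetric channel of arbitrarily small positive capacity can outperform every noiseless link of a prescribed rate below one bit.

The upper bound rests on a proof that $D(R)$ is unchanged when the encoder may miss its optimum by a small constant margin. That proof also shows that the three standard tie-breaking rules give the same function. Finally, a single-letter lower bound on $D_W(\tau)$ is presented. When no two source letters have the same preferences, it is the exact infimum over all links of a given capacity.
\end{abstract}

\section{Introduction}

In mismatched source coding, the encoder selects a reconstruction by minimizing a measure $d_0$, while the outcome is judged by another measure $d_1$. The encoder may be constrained by its implementation, or it may belong to a party with interests of its own. The designer controls only the set of reconstructions on offer. The least distortion attainable at rate $R$ is the {\it mismatched distortion-rate function}.

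The problem is due to Lapidoth \cite{Lap97}, who derived a random coding bound and proved that its product-space extension is tight. This converse assumes that ties are broken in the worst way for the designer; the restriction is pointed out in \cite[Sec.~4.6]{SGSM20} and \cite{KS24}. Kanabar and Scarlett \cite{KS24} obtained further achievability results by superposition and parallel coding. They also considered random and lowest-index tie-breaking, and noted that the rule can affect the performance of an ensemble. A single-letter expression for the noiseless problem was proposed in \cite{LT25}; we do not rely on it.

Le Treust and Tomala \cite{LT20} formulated the problem over a noisy channel: the decoder commits to a strategy, and the encoder replies with its preferred channel input. Related models appear in \cite{ALB17,VK23}. When the order of commitment is reversed, the channel is known to matter only through its capacity \cite{LT19}. To our knowledge, the expressions proposed for a committed decoder, starting with \cite{LT20}, also involve the channel only through its capacity. This raises a basic question. Does Shannon's separation theorem extend to a mismatched encoder?

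In this paper we answer the question for every discrete memoryless channel (DMC). A use of $W$ is always worth at least $C(W)$ noiseless bits and at most $\log N(W)$ noiseless bits, where $N(W)$ counts the extreme rows of $W$. Both limits are sharp, so separation fails for every channel that is not essentially noiseless. It follows that no expression that depends on the channel only through its capacity can be correct in general. We also remove the tie-breaking restriction from Lapidoth's converse. Finally, we identify the worst and the best links of a given capacity. The worst is noiseless, and the performance of the best is given by a single-letter convex program.

Our starting point is Somekh-Baruch's analysis \cite{SB18} of the product-space bound of Csisz\'ar and Narayan \cite{CN95} for mismatched decoding. Two steps of that analysis are carried over to source coding. First, a good code is used as the distribution from which a product-space code is built. Second, for a bounded metric, a constant margin $\delta$ converts an error probability $\epsilon$ into a loss of order $\epsilon/\delta$. Together these steps show that a noisy channel is never worse than a noiseless link of the same capacity.

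The proof that it can be better uses a different tool. The polytope spanned by the rows of $W^k$ is rigid, because it has many triangular faces. This mechanism goes back to Shephard \cite{She63}, and the connection between such rigidity and screening problems is studied in \cite{LN24}. We also use cyclic monotonicity \cite{Roc87} and the quota mechanism of Jackson and Sonnenschein \cite{JS07,BJK22}. Noise is known to help in cheap talk \cite{BBK07}, where the receiver cannot commit. In our setting the decoder can commit and can randomize, and what the noise saves is rate.

Section \ref{sc:notation} fixes notation and Section \ref{sc:prelim} defines the problem. Section \ref{sc:main} contains the margin theorem, the two noiseless bounds and the proof of their sharpness. Section \ref{sc:single} presents the single-letter bound, and Section \ref{sc:concl} concludes.

\section{Notation}\label{sc:notation}

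Random variables are capital letters, their values are lower case letters, and alphabets are calligraphic. All alphabets are finite. Logarithms are to base $2$, and $h$ is the binary entropy function. The empirical distribution of $s^n$ is $\hat P_{s^n}$, and $s_{-i}$ is $s^n$ with its $i$th letter removed. The mutual information of an input distribution $P$ and a channel $Q$ is $I(P,Q)$. Distributions on $\calA$ are viewed as vectors in $\mathbb{R}^{\calA}$, with inner product $\ip{\cdot}{\cdot}$.

\section{Preliminaries}\label{sc:prelim}

A {\it source problem} consists of a distribution $P$ with full support on $\calS$, a reconstruction alphabet $\calA$, and functions $d_0,d_1:\calS\times\calA\to\mathbb{R}$. The source $S^n$ is i.i.d.\ with law $P$. Adding a constant to $d_0$ changes nothing, and adding one to $d_1$ shifts all distortions equally. Except in Section \ref{sc:sharp}, we therefore assume $0\le d_0,d_1\le B$.

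\begin{definition}
A {\it menu} of length $n$ is a finite set of options $m$, each with a distribution for the reconstruction $A^n\in\calA^n$. For $j=0,1$, let
\[
c_j(s^n,m)=\mathbb{E}\Big[\sum_{i=1}^n d_j(s_i,A_i)\,\Big|\,m\Big].
\]
The {\it excess} of $m$ at $s^n$ is $c_0(s^n,m)-\min_{m'}c_0(s^n,m')$. An option of zero excess is {\it optimal}.
\end{definition}

An ordinary codebook is a menu whose distributions are point masses. Allowing a randomized decoder only strengthens the noiseless benchmark.

If the encoder selects the option $M$, the distortion is $\frac1n\mathbb{E}c_1(S^n,M)$. We write it as follows, according to the selection rule:
\begin{itemize}
\item $\Delta^{\rm ord}$: the options are ordered, and $M$ is the first optimal one;
\item $\Delta^{\rm unif}$: $M$ is uniform over the optimal options;
\item $\Delta^{\rm pes}$: $M$ maximizes $c_1$ among the optimal options;
\item $\Delta^{\delta}$: $M$ maximizes $c_1$ among the options of excess at most $\delta n$.
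\end{itemize}

\begin{definition}
The mismatched distortion-rate function $D(R)$ is the infimum of $\Delta^{\rm pes}$ over all $n$ and all menus of length $n$ with at most $2^{nR}$ options. The functions $D^{\rm ord}(R)$ and $D^{\rm unif}(R)$ are defined in the same way, the order being chosen by the designer. The constant margin version is
\[
D^{\rm mar}(R)=\inf_{\delta>0}\ \liminf_{n\to\infty}\ \inf \Delta^{\delta},
\]
where the last infimum is over menus of length $n$ with at most $2^{nR}$ options.
\end{definition}

When menus are concatenated, the encoder optimizes each part separately, so $\Delta^{\rm pes}$ is averaged. Hence the infimum over $n$ is also a limit. Moreover, $D$ is bounded, nonincreasing and midpoint convex, and is therefore continuous for $R>0$.

Now let $W$ be a DMC from $\calX$ to $\calY$, used $t=\lfloor\tau n\rfloor$ times. A decoder is a possibly randomized map from $\calY^t$ to $\calA^n$. It defines a menu whose options are {\it all} the input words in $\calX^t$. The encoder is not confined to a channel code.

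\begin{definition}
$D_W(\tau)$ is the infimum of $\Delta^{\rm pes}$ over all $n$ and all such decoders.
\end{definition}

Let $\Pi$ be the convex hull of the rows $W(\cdot|x)$. Choose one input letter for each vertex of $\Pi$, call the resulting set $\calX_e$, and put $N(W)=|\calX_e|$. Every row is a mixture of the rows in $\calX_e$, so capacity is attained on $\calX_e$. Thus $C(W)\le\log N(W)$, with equality if and only if the rows in $\calX_e$ have pairwise disjoint supports.

\section{Properties of $D_W(\tau)$}\label{sc:main}

We begin with a lemma that isolates one position of an arbitrary menu. It will be used in Theorems \ref{th:sharp} and \ref{th:single}. Let $g_s=-d_0(s,\cdot)\in\mathbb{R}^{\calA}$ be the {\it payoff vector} of the letter $s$.

\begin{lemma}\label{lm:site}
Fix a menu, a deterministic rule that always selects an optimal option, a position $i$, and the letters $s_{-i}$. Let $\ell_s$ be the law of $A_i$ under the option selected when $s_i=s$. Then there is a function $V:\mathbb{R}^{\calA}\to\mathbb{R}$ such that, for all $g,g'$ and $s$,
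\begin{equation}\label{eq:V}
|V(g)-V(g')|\le\|g-g'\|_\infty,\qquad V(g)\ge V(g_s)+\ip{g-g_s}{\ell_s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_m$ be the law of $A_i$ under option $m$, and let $z_m=-\mathbb{E}[\sum_{j\ne i}d_0(s_j,A_j)\,|\,m]$. Put $V(g)=\max_m\{\ip{g}{\phi_m}+z_m\}$. The first property holds because each $\phi_m$ is a probability vector. The second holds because the option selected for $s_i=s$ attains the maximum at $g_s$.
\end{proof}

A randomized selection rule is a mixture of deterministic ones. Lower bounds on the distortion that are proved for all deterministic rules therefore hold for every rule.

\subsection{An Equality Between $D(R)$ and Its Constant Margin Version}

The next theorem is a source coding counterpart of \cite[Theorem 1]{SB18}.

\begin{theorem}\label{th:margin}
For every source problem and every $R\ge0$,
\[
D^{\rm ord}(R)=D^{\rm unif}(R)=D(R)=D^{\rm mar}(R).
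\]
The same equalities hold if only ordinary codebooks are allowed.
\end{theorem}

In particular, the product-space characterization in \cite{Lap97} is valid for all three tie-breaking rules of \cite{KS24}.

\begin{proof}
Uniform tie-breaking is the average of ordered tie-breaking over all orders. Also $\Delta^{\rm unif}\le\Delta^{\rm pes}\le\Delta^\delta$. Hence $D^{\rm ord}\le D^{\rm unif}\le D\le D^{\rm mar}$, and it remains to prove $D^{\rm mar}\le D^{\rm ord}$.

Take an ordered menu of length $b$ with options $1,\dots,\mu$, where $\mu\le2^{bR}$. Let $\Delta$ be its distortion, $f(s^b)$ its first optimal option, and $Q$ the law of $f(S^b)$. By finiteness, there is $\gamma>0$ such that every nonzero excess is at least $\gamma$.

Choose types $Q_r$ of order $r$ that converge to $Q$. Form a menu of length $rb$ whose options are the sequences $(m_1,\dots,m_r)$ of type $Q_r$, with block $j$ reconstructed according to $m_j$. It has at most $2^{rbR}$ options, and it is an ordinary codebook if the original menu is one.

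Given the source word, let $f_j$ be the value of $f$ on block $j$, and put $\zeta=\|\hat P_{f^r}-Q_r\|_1$. Changing at most $r\zeta$ entries of $f^r$ produces an option of the new menu, whose block excesses sum to at most $rbB\zeta$. Now let $m^r$ be any option of the new menu with excess at most $\delta rb$. Its block excesses sum to at most $rb(\delta+B\zeta)$. The number $\nu$ of blocks in which $m_j$ is not optimal therefore satisfies
\[
\nu\le rb(\delta+B\zeta)/\gamma .
\]
In all other blocks $m_j\ge f_j$. Comparing types gives $\sum_j(m_j-f_j)\le r\mu\zeta$, and the negative terms of this sum total at least $-\mu\nu$. Hence $m_j>f_j$ in at most $r\mu\zeta+\mu\nu$ blocks, and
\[
\frac1r\,|\{j:m_j\ne f_j\}|\le\mu\zeta+(\mu+1)\,b\,(\delta+B\zeta)/\gamma .
\]
By the law of large numbers, $\mathbb{E}\zeta\to0$ as $r\to\infty$. Thus $\limsup_r\Delta^\delta\le\Delta+B(\mu+1)b\delta/\gamma$. Letting $\delta\to0$ gives $D^{\rm mar}(R)\le\Delta$.
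\end{proof}

\subsection{Two Noiseless Bounds}

\begin{theorem}\label{th:sandwich}
For every source problem, every DMC $W$ and every $\tau>0$,
\begin{equation}\label{eq:sandwich}
D(\tau\log N(W))\le D_W(\tau)\le D(\tau C(W)).
\end{equation}
\end{theorem}

\begin{proof}
\underline{Proof of the upper bound}: If $C(W)=0$, let the decoder ignore the channel. Otherwise fix $R<\tau C(W)$ and $\epsilon>0$. By Theorem \ref{th:margin}, there are $\delta>0$ and arbitrarily long menus with at most $2^{nR}$ options and $\Delta^\delta\le D(R)+\epsilon$. Assign the options to the words of a channel code of length $\lfloor\tau n\rfloor$ whose maximal error probability $\epsilon_n$ tends to zero. The decoder estimates the option and reconstructs according to it.

Fix $s^n$. If the encoder sends the codeword of an optimal option, the decoded option has expected excess at most $nB\epsilon_n$. The same bound then holds for the input that the encoder actually prefers, whether or not it is a codeword. By Markov's inequality, the decoded option has excess above $\delta n$ with probability at most $B\epsilon_n/\delta$. The distortion is therefore at most
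\[
\Delta^\delta+B^2\epsilon_n/\delta .
\]
Hence $D_W(\tau)\le D(R)$, and continuity lets $R$ increase to $\tau C(W)$.

\underline{Proof of the lower bound}: Given a decoder for $W$, keep only the options in $\calX_e^t$. Every option is a mixture of these, so the minimum of $c_0$ is unchanged. The set of optimal options can only shrink, so $\Delta^{\rm pes}$ does not increase. The remaining menu has $N(W)^t\le2^{n\tau\log N(W)}$ options.
\end{proof}

\subsection{$\log N(W)$ Is the Highest Rate That a Channel Use Can Replace}\label{sc:sharp}

When $d_0=d_1$, Shannon's separation theorem gives equality in the upper bound of (\ref{eq:sandwich}). So $C(W)$ cannot be replaced there by a larger number. Our main result is that $\log N(W)$ cannot be replaced by a smaller one.

\begin{theorem}\label{th:sharp}
Let $W$ be a DMC, let $\tau>0$, and let $0\le R<\tau\log N(W)$. Then there is a source problem for which
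\[
D_W(\tau)<D(R).
\]
The strict inequality holds whichever tie-breaking rules are used on the two sides, and the decoder for $W$ can be taken deterministic.
\end{theorem}

\begin{corollary}\label{cr:sep}
Fix $W$ and $\tau>0$. The equality $D_W(\tau)=D(\tau C(W))$ holds for all source problems if and only if the vertices of $\Pi$ have pairwise disjoint supports.
\end{corollary}

\begin{proof}
If the supports are disjoint, the two bounds in (\ref{eq:sandwich}) coincide. Otherwise $C(W)<\log N(W)$, and Theorem \ref{th:sharp} applies with $R=\tau C(W)$.
\end{proof}

For example, let $W$ send $x\in\mathbb{Z}_4$ to $x$ or $x+1$ with equal probabilities. Then $C(W)=1$ and $N(W)=4$. This channel has the same capacity as a noiseless bit, yet with $\tau=1$ it gives a strictly smaller distortion for some source problems. Likewise, every binary symmetric channel of positive capacity has $N(W)=2$.

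The idea of the proof is to reward the designer for reproducing the output law of $W^k$, with the input chosen by the source letter. The channel does this at no effort. A noiseless code must instead select a distribution close to the right row of $W^k$, and this selection nearly reveals the input.

Write $N=N(W)\ge2$, and fix $k\ge2$. Let
\[
\calU=\calX_e^k,\qquad \calA=\calY^k,\qquad w_u=W^k(\cdot|u)\quad(u\in\calU).
\]
Let $\bar w$ be the average of the $w_u$. For a family $(\ell_u)_{u\in\calU}$ of vectors, define the linear functional
\begin{equation}\label{eq:G}
G=\frac{\sum_u\ip{w_u-\bar w}{\ell_u}}{\sum_u\|w_u-\bar w\|_2^2}.
\end{equation}
If $\ell_u=\lambda w_u+z$ for a scalar $\lambda$ and a fixed vector $z$, then $G=\lambda$.

The proof relies on two lemmas. The first says that finitely many source letters can force $(\ell_u)$ to be nearly of this form.

\begin{lemma}\label{lm:rigid}
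There are vectors $g_u$, $u\in\calU$, a finite set $\calF\subset\mathbb{R}^{\calA}\times\calU$, and a constant $K\ge1$ with the following properties. For $\eta\in(0,1]$ and $(f,v)\in\calF$, put $g_{f,v}=(1-\eta)f+\eta g_v$.
\begin{enumerate}
\item[(a)] The maximum of $\ip{g_v}{w_u}$ over $u$ is attained only at $u=v$. The same is true of $\ip{g_{f,v}}{w_u}$.
\item[(b)] Suppose that $V$ and probability vectors $\ell_s$, $s\in\calU\cup\calF$, satisfy (\ref{eq:V}). Then
\begin{equation}\label{eq:J}
J=\sum_{(f,v)\in\calF}\ip{g_{f,v}-g_v}{\ell_{f,v}-\ell_v}
\end{equation}
is nonnegative, and for all $u,u'\in\calU$,
\[
\|\ell_u-\ell_{u'}-G\,(w_u-w_{u'})\|_\infty\le K(J+\eta)/|\calA| .
\]
\end{enumerate}
\end{lemma}

Lemma \ref{lm:rigid} is proved in Appendix \ref{ap:rigid}. Note that $K$ does not depend on $\eta$.

\begin{lemma}\label{lm:list}
For each $\delta>0$ and all sufficiently large $k$, every set $\calL\subseteq\calU$ with $\sum_{y\in\calA}\max_{u\in\calL}w_u(y)\le3k^2$ satisfies $|\calL|\le2^{\delta k}$.
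\end{lemma}

Lemma \ref{lm:list} is proved in Appendix \ref{ap:list}. We now prove Theorem \ref{th:sharp}.

\begin{proof}
Choose $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eq:delta}
\kappa=(1-\delta)(\log N-\delta)-\delta
\quad\text{satisfies}\quad
\frac{1-\delta}{1+2\delta}\,\tau\kappa>R .
\end{equation}
The integer $k\ge\max\{2,\tau\}$ will be taken large, depending only on $W,\tau,R$ and $\delta$.

\underline{The source problem}: Apply Lemma \ref{lm:rigid} with $\eta=\delta/(2K)$. Let $\calS=\calU\cup\calF$. The source letter is uniform on $\calU$ with probability $1-\delta$, and uniform on $\calF$ with probability $\delta$. Put $d_0(s,\cdot)=-g_s$.

Let $\Gamma$ be an upper bound on $|G|$ over all families of probability vectors, and put $\Lambda=2K\Gamma/\delta$. By (\ref{eq:G}) and (\ref{eq:J}), the quantity $\Lambda J-G$ is linear in $(\ell_s)$. Write it as $\sum_s\ip{a_s}{\ell_s}$, and put $d_1(s,\cdot)=a_s/P(s)$. Since $S_i$ is independent of $S_{-i}$, every menu and deterministic selection rule satisfy
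\begin{equation}\label{eq:cond}
\mathbb{E}[d_1(S_i,A_i)\,|\,S_{-i}]=\Lambda J_i-G_i .
\end{equation}
Here $J_i$ and $G_i$ are computed from the vectors in Lemma \ref{lm:site}, and are functions of $S_{-i}$.

\underline{Performance over $W$}: Give $k$ channel uses to each of the first $\lfloor t/k\rfloor$ source letters, and let the decoder output the $k$ received symbols. At all other positions, output a fixed letter. The encoder optimizes each position separately. Every row of $W^k$ is a mixture of the $w_u$. So by Lemma \ref{lm:rigid}(a), at a served position every optimal input gives $\ell_v=\ell_{f,v}=w_v$. Thus $J_i=0$ and $G_i=1$ there. At the other positions $J_i=G_i=0$. Letting $n\to\infty$,
\begin{equation}\label{eq:ach}
D_W(\tau)\le-\tau/k .
\end{equation}

\underline{Performance over a noiseless link}: Take a menu with at most $2^{nR}$ options and a deterministic selection rule, and let $M$ be the selected option. Suppose, for a contradiction, that the distortion is at most $-(1-\delta)\tau/k$. Define
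\[
\calE_i=\{G_i\ge k^{-2},\ K(J_i+\eta)\le\delta\},\qquad
\pi=\frac1n\sum_i\Pr(\calE_i).
\]
The event $\calE_i$ depends only on $S_{-i}$. We first show that $\pi$ is large, and then that each event $\calE_i$ costs rate.

Let $\omega(y)=\min_uw_u(y)$. Then $\sum_y\omega(y)=\alpha^k$, where $\alpha=\sum_{y\in\calY}\min_{x\in\calX_e}W(y|x)<1$. For a given $y$, apply Lemma \ref{lm:rigid}(b) with a word $u'$ that attains $\omega(y)$, and use $\ell_{u'}(y)\ge0$. On $\calE_i$ this gives
\begin{equation}\label{eq:dom}
\ell_u(y)\ge G_i\,\big(w_u(y)-\omega(y)\big)-\delta/|\calA|
\qquad\text{for all }u\in\calU,\ y\in\calA .
\end{equation}
Summing over $y$ yields $G_i(1-\alpha^k)\le1+\delta$. For large $k$, it follows that $G_i\le1+2\delta$ on $\calE_i$.

Outside $\calE_i$, either $G_i<k^{-2}$, or $J_i>\delta/(2K)$ and hence $\Lambda J_i>\Gamma\ge G_i$. Since $J_i\ge0$, in all cases
\[
G_i-\Lambda J_i\le(1+2\delta)\,1\{\calE_i\}+k^{-2}.
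\]
Together with (\ref{eq:cond}) and the assumed distortion, this gives
\begin{equation}\label{eq:pi}
\pi\ge\pi_0=\frac{(1-\delta)\tau/k-k^{-2}}{1+2\delta},
\end{equation}
and $\pi_0>0$ for large $k$.

Next, let $\phi_m$ be the law of $A_i$ under option $m$, and define the list
\[
\calL_i(m)=\big\{u\in\calU:\ \phi_m(y)\ge k^{-2}\big(w_u(y)-\omega(y)\big)-\delta/|\calA|\ \text{ for all }y\big\}.
\]
If this list is nonempty, then
\[
\sum_y\max_{u\in\calL_i(m)}w_u(y)\le k^2(1+\delta)+\alpha^k\le3k^2 .
\]
So $|\calL_i(m)|\le2^{\delta k}$ by Lemma \ref{lm:list}. By (\ref{eq:dom}), if $\calE_i$ occurs and $S_i\in\calU$, then $S_i\in\calL_i(M)$. Conditioning on $\calE_i$ does not change the law of $S_i$. Therefore, when $\Pr(\calE_i)>0$,
\[
I(S_i;M\,|\,\calE_i)\ \ge\ (1-\delta)\,I(S_i;M\,|\,\calE_i,\,S_i\in\calU)\ \ge\ (1-\delta)\,k\,(\log N-\delta).
\]
The indicator $Z_i=1\{\calE_i\}$ is independent of $S_i$, so $I(S_i;M)\ge I(S_i;M|Z_i)-H(Z_i)$. The source letters are independent and $h$ is concave. Hence
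\[
R\ \ge\ \frac1n\sum_iI(S_i;M)\ \ge\ \pi(1-\delta)k(\log N-\delta)-h(\pi).
\]
For large $k$ we have $h(\pi)\le\pi\log(e/\pi_0)\le\pi\delta k$. Thus $R\ge\pi k\kappa\ge\pi_0k\kappa$. By (\ref{eq:pi}), $\pi_0k\to(1-\delta)\tau/(1+2\delta)$, so this contradicts (\ref{eq:delta}) for large $k$.

We conclude that $D(R)\ge-(1-\delta)\tau/k$ under every tie-breaking rule. Comparing with (\ref{eq:ach}) proves the theorem.
\end{proof}

\section{A Single-Letter Lower Bound}\label{sc:single}

Theorem \ref{th:sandwich} shows that, among all links with $\tau C(W)=R$, the noiseless one is the worst. We now determine how well the best ones perform.

Let $\calM$ be the polytope of channels $Q$ from $\calS$ to $\calA$ such that, for every cycle $s_1,\dots,s_l,s_{l+1}=s_1$ of $l\ge2$ distinct letters,
\begin{equation}\label{eq:cm}
\sum_{j=1}^l\ip{d_0(s_j,\cdot)}{Q(\cdot|s_{j+1})-Q(\cdot|s_j)}\ge0 .
\end{equation}
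Define
\[
L(R)=\min\big\{\mathbb{E}_{P\times Q}\,d_1(S,A):\ Q\in\calM,\ I(P,Q)\le R\big\}.
\]

\begin{theorem}\label{th:single}
For all $W$ and $\tau$, one has $D_W(\tau)\ge L(\tau C(W))$. If no two rows $d_0(s,\cdot)$ differ by a constant, then for every $R>0$,
\[
\inf_{W,\tau:\ \tau C(W)\le R}D_W(\tau)=L(R).
\]
\end{theorem}

\begin{proof}
Fix a decoder and a deterministic selection rule. Apply the second inequality of (\ref{eq:V}) with $g=g_{s_j}$ and $s=s_{j+1}$, and sum around a cycle. This shows that $s\mapsto\ell_s$ belongs to $\calM$ for every $i$ and $s_{-i}$. Its average $Q$ over $i$ and $S_{-i}$ also belongs to $\calM$, and the distortion equals $\mathbb{E}_{P\times Q}d_1$. By convexity, independence and data processing, $nI(P,Q)\le I(S^n;A^n)\le n\tau C(W)$. This proves the bound.

For the second claim, let $Q^*$ attain $L(R)$, and let $Q^0(a|s)=2^{-d_0(s,a)}/Z_s$, where $Z_s$ normalizes. For a distribution $p$ on $\calA$, the quantity $\ip{d_0(s,\cdot)}{p}-H(p)$ is minimized only at $p=Q^0(\cdot|s)$. The rows of $Q^0$ are distinct by assumption, and the entropies cancel around a cycle. So $Q^0$ satisfies (\ref{eq:cm}) strictly.

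Constant channels belong to $\calM$. Mix $Q^0$ with a constant channel until its mutual information is below $R$, and add a small proportion of the result to $Q^*$. We obtain channels $Q$, arbitrarily close to $Q^*$, that satisfy (\ref{eq:cm}) strictly and have $I(P,Q)<R$.

Fix such a $Q$, and choose types $P_b$ of order $b$ converging to $P$. Let $W_b$ be the channel $Q^b$ with its input restricted to the type class of $P_b$. Its capacity is at most $bI(P_b,Q)$, which is below $bR$ for large $b$. Take $n=b$ and $\tau=1/b$, and let the decoder output the received word.

We follow the quota argument of \cite{JS07,BJK22}. Let $x^b$ be an optimal input for $s^b$, and draw an arc $s_i\to x_i$ for each $i$ with $x_i\ne s_i$. There is no directed cycle: setting $x_i=s_i$ along it would preserve the type and strictly reduce $c_0$. The arcs therefore decompose into $\frac b2\|\hat P_{s^b}-P_b\|_1$ paths, each with fewer than $|\calS|$ arcs. So the expected fraction of positions with $x_i\neq s_i$ tends to zero. The distortion tends to $\mathbb{E}_{P\times Q}d_1$, and letting $Q\to Q^*$ completes the proof.
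\end{proof}

\section{Conclusion}\label{sc:concl}

We studied the transmission of a source over a DMC by an encoder that minimizes its own distortion measure. Depending on the source problem, one channel use replaces between $C(W)$ and $\log N(W)$ noiseless bits, and both limits are sharp. Source--channel separation is thus valid for all source problems only when the extreme rows of the channel have disjoint supports. For a fixed source problem with distinct preferences and a fixed capacity $R>0$, the optimal distortion ranges from $L(R)$ to $D(R)$ as the link varies. The second value is attained by the noiseless link, and it is the same under all three standard tie-breaking rules.

We have not given a formula for $D_W(\tau)$ for a prescribed source problem and channel. Theorem \ref{th:sharp} shows that any such formula must use more of $W$ than its capacity. The alphabets in that theorem grow as $R$ approaches $\tau\log N(W)$, and it would be interesting to know how large the gain can be for a source alphabet of fixed size.

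\appendix

\subsection{Proof of Lemma \ref{lm:rigid}}\label{ap:rigid}

\underline{Exposed words and pairs}: Every face of $\Pi$ is the set of maximizers of a linear functional. Given faces $F_1,\dots,F_k$ with such functionals $f_1,\dots,f_k$, put $f(y)=\sum_jf_j(y_j)$. Then $\ip{f}{w_u}=\sum_j\ip{f_j}{W(\cdot|u_j)}$. This is maximal exactly when each $u_j$ is a vertex of $F_j$. Taking every $F_j$ to be a vertex gives the vectors $g_u$.

Taking two of the $F_j$ to be edges and the others to be vertices gives a set of four words, which we call a {\it square}. Two distinct probability vectors are linearly independent, so the four tensor products $w_u$ of a square are linearly independent. Call two words {\it neighbors} if they lie in a common square. By linear independence, a small perturbation of $f$ gives a vector $f_0$ whose maximizers are exactly a prescribed pair $\{u,u'\}$ of neighbors.

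For each such pair, fix a basis of the hyperplane orthogonal to $w_u-w_{u'}$. Scale its elements $e$ to be so small that every $f_0+e$ has the same two maximizers. Let $\calF$ consist of all $(f,v)$ with $f=f_0$ or $f=f_0+e$, and $v\in\{u,u'\}$, as $\{u,u'\}$ ranges over the pairs of neighbors. The word $v$ is a maximizer for $f$ and the only maximizer for $g_v$. This proves (a).

\underline{Exact rigidity}: Suppose that $\ip{e}{\ell_u-\ell_{u'}}=0$ for all neighbors $u,u'$ and all their basis vectors $e$. Then $\ell_u-\ell_{u'}=\lambda_{uu'}(w_u-w_{u'})$ for scalars $\lambda_{uu'}$. For three words $u,v,x$ of a square, the three differences sum to zero, so
\[
(\lambda_{uv}-\lambda_{xu})w_u+(\lambda_{vx}-\lambda_{uv})w_v+(\lambda_{xu}-\lambda_{vx})w_x=0 .
\]
By linear independence the three scalars agree. Hence $\lambda$ is constant on the pairs of each square.

A {\it step} at $u$ moves one coordinate of $u$ along an edge of $\Pi$. Two steps at $u$ in different coordinates lie in a common square. Two steps in the same coordinate can each be compared with a step in another coordinate, which exists because $k\ge2$ and $N\ge2$. So all steps at $u$ have the same $\lambda$. The graph of a polytope is connected, so steps connect $\calU$, and $\lambda$ is a single constant. Thus $\ell_u=\lambda w_u+z$ for a fixed $z$, and $\lambda=G$.

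We have shown that the linear map $(\ell_u)\mapsto(\ell_u-\ell_{u'}-G(w_u-w_{u'}))_{u,u'}$ vanishes wherever all the forms $\ip{e}{\ell_u-\ell_{u'}}$ vanish. In finite dimension, it follows that there is a constant $K_1$ such that every family $(\ell_u)$ satisfies
\begin{equation}\label{eq:lin}
\max_{u,u'}\|\ell_u-\ell_{u'}-G(w_u-w_{u'})\|_\infty\le K_1\max|\ip{e}{\ell_u-\ell_{u'}}| .
\end{equation}
The maximum on the right is over neighbors and their basis vectors.

\underline{Proof of (b)}: Let $T_v(g)=V(g_v)+\ip{g-g_v}{\ell_v}$. Applying (\ref{eq:V}) at $v$ and at $(f,v)$ gives
\[
0\le V(g_{f,v})-T_v(g_{f,v})\le\ip{g_{f,v}-g_v}{\ell_{f,v}-\ell_v}.
\]
So each term of $J$ is nonnegative, and hence at most $J$. Let $K_2=\max_{(f,v)\in\calF}\|f-g_v\|_\infty$. Then $\|g_{f,v}-f\|_\infty\le K_2\eta$. Both $V$ and $T_v$ are $1$-Lipschitz, so
\[
|V(f)-T_v(f)|\le J+2K_2\eta\qquad\text{for all }(f,v)\in\calF .
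\]
For neighbors $u,u'$, it follows that $|T_u(f)-T_{u'}(f)|\le2J+4K_2\eta$ both at $f=f_0$ and at $f=f_0+e$. Subtracting the two values gives
\[
|\ip{e}{\ell_u-\ell_{u'}}|\le4J+8K_2\eta .
\]
Substituting in (\ref{eq:lin}) proves (b), with $K=\max\{1,\,|\calA|K_1(4+8K_2)\}$.

\subsection{Proof of Lemma \ref{lm:list}}\label{ap:list}

Choose $\beta\in(0,1/2)$ with $h(\beta)+\beta\log N\le\delta/2$. A Hamming ball of radius $\beta k$ in $\calU$ then has at most $2^{\delta k/2}$ words. Suppose $|\calL|>2^{\delta k}$. For large $k$, greedy selection gives a subset $\calL'\subseteq\calL$ of $8k^2$ words at pairwise distances greater than $\beta k$.

The rows in $\calX_e$ are distinct, so
\[
\rho=\max_{x\ne x'\in\calX_e}\ \sum_{y\in\calY}\sqrt{W(y|x)W(y|x')}<1 .
\]
For distinct $u,u'\in\calL'$,
\[
\sum_y\min\{w_u(y),w_{u'}(y)\}\le\sum_y\sqrt{w_u(y)w_{u'}(y)}\le\rho^{\beta k}.
\]
The maximum of finitely many nonnegative numbers is at least their sum minus the sum of their pairwise minima. Therefore
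\[
\sum_y\max_{u\in\calL}w_u(y)\ge8k^2-32k^4\rho^{\beta k},
\]
which exceeds $3k^2$ for large $k$. This contradicts the hypothesis.

\begin{thebibliography}{99}

\bibitem{Lap97} A.~Lapidoth, ``On the role of mismatch in rate distortion theory,'' {\it IEEE Trans. Inf. Theory}, vol.~43, no.~1, pp.~38--47, 1997.

\bibitem{SGSM20} J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' {\it Found. Trends Commun. Inf. Theory}, vol.~17, no.~2--3, pp.~149--401, 2020.

\bibitem{KS24} M.~Kanabar and J.~Scarlett, ``Mismatched rate-distortion theory: Ensembles, bounds, and general alphabets,'' {\it IEEE Trans. Inf. Theory}, 2024; arXiv:2203.15193.

\bibitem{LT25} M.~Le Treust and T.~Tomala, ``Single-letter characterization of the mismatched distortion-rate function,'' arXiv:2501.14081, 2025.

\bibitem{LT20} M.~Le Treust and T.~Tomala, ``Point-to-point strategic communication,'' arXiv:2010.12480, 2020.

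\bibitem{ALB17} E.~Akyol, C.~Langbort, and T.~Ba\c{s}ar, ``Information-theoretic approach to strategic communication as a hierarchical game,'' {\it Proc. IEEE}, vol.~105, no.~2, 2017.

\bibitem{VK23} A.~S. Vora and A.~A. Kulkarni, ``Achievable rates for information extraction from a strategic sender,'' arXiv:2307.02644, 2023.

\bibitem{LT19} M.~Le Treust and T.~Tomala, ``Persuasion with limited communication capacity,'' {\it J. Econ. Theory}, vol.~184, 2019.

\bibitem{SB18} A.~Somekh-Baruch, ``Converse theorems for the DMC with mismatched decoding,'' {\it IEEE Trans. Inf. Theory}, 2018; arXiv:1805.10695.

\bibitem{CN95} I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' {\it IEEE Trans. Inf. Theory}, vol.~41, no.~1, pp.~35--43, 1995.

\bibitem{She63} G.~C. Shephard, ``Decomposable convex polyhedra,'' {\it Mathematika}, vol.~10, 1963.

\bibitem{LN24} P.~Lahr and A.~Niemeyer, ``Extreme points in multi-dimensional screening,'' preprint, 2024.

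\bibitem{Roc87} J.-C. Rochet, ``A necessary and sufficient condition for rationalizability in a quasi-linear context,'' {\it J. Math. Econ.}, vol.~16, 1987.

\bibitem{JS07} M.~O. Jackson and H.~F. Sonnenschein, ``Overcoming incentive constraints by linking decisions,'' {\it Econometrica}, vol.~75, no.~1, 2007.

\bibitem{BJK22} I.~Ball, M.~O. Jackson, and D.~Kattwinkel, ``Comment on Jackson and Sonnenschein (2007) `Overcoming incentive constraints by linking decisions','' {\it Econometrica}, vol.~90, 2022.

\bibitem{BBK07} A.~Blume, O.~J. Board, and K.~Kawamura, ``Noisy talk,'' {\it Theor. Econ.}, vol.~2, 2007.

\end{thebibliography}

\end{document}
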